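\documentclass{amsart}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Counting recurrent Pisot sequences]{Counting the Pisot sequences that satisfy a linear recurrence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11B37; Secondary 11K16, 11R06}
\keywords{Pisot sequence, Linear recurrence, Pisot number, Salem number}

\begin{abstract}
In this paper, we estimate how often the Pisot sequence $a_{n+2}=\lfloor a_{n+1}^2/a_n+1/2\rfloor$ satisfies a linear recurrence. Fix $1<u<v$ and consider the $\asymp X^2$ initial pairs with $a_0\le X$ and $u\le a_1/a_0\le v$. By counting backward extensions, we show that only $O(X^{3/2+\varepsilon})$ of them give a sequence satisfying a recurrence from its first term on. If $u$ exceeds the golden ratio, or if $[u,v]\subset[1.6,1.602]$, the same bound holds for recurrences that start at an arbitrary term. So in these ranges almost all Pisot sequences satisfy no linear recurrence. This strengthens Boyd's theorem that the ratios of such sequences are dense above the golden ratio, and it yields examples below the golden ratio. For non-degenerate recurrences we improve the bounds to $X^{1+o(1)}$, where the exponent is best possible.
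\end{abstract}

\maketitle

\section{Introduction}

Integer sequences that stay close to a geometric progression have been studied since Pisot's thesis \cite{Pi}, in connection with the distribution of $\lambda\theta^n$ modulo one (see \cite[Chapter 13]{BDGPS} and \cite{B2}). For integers $0<a_0<a_1$, the \emph{Pisot sequence} $E(a_0,a_1)$ is defined by
\begin{equation}\label{E:def}
a_{n+2}=\left\lfloor \frac{a_{n+1}^2}{a_n}+\frac12\right\rfloor\quad\text{for all } n\ge0.
\end{equation}
The limit $\theta=\lim a_{n+1}/a_n$ exists and is called its \emph{ratio}. We call the sequence \emph{recurrent} if there are constants $f_0\neq0,f_1,\dots,f_{d-1}$ such that
\begin{equation}\label{E:rec}
a_{n+d}+f_{d-1}a_{n+d-1}+\dots+f_0a_n=0
\end{equation}
for all large $n$, and \emph{purely recurrent} if such a relation holds for all $n\ge 0$.

Pisot proved that $E(2,a_1)$ and $E(3,a_1)$ are always recurrent, and for almost forty years it was unknown whether every Pisot sequence is recurrent. The answer is due to Boyd. Write $\tau=(1+\sqrt5)/2$.

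\begin{theorem}[Boyd, \cite{B1,B3,B4}]\label{T:Boyd}
The sequence $E(14,23)$ is not recurrent. The ratios of the non-recurrent Pisot sequences are dense in $[\tau,\infty)$.
\end{theorem}

This leaves the question of whether recurrence is the rule or the exception. To make it precise, fix $1<u<v$ and put
\[
\mathcal P=\{(a_0,a_1)\in\mathbb N^2\colon ua_0\le a_1\le va_0\},\qquad
\mathcal P(X)=\{(a_0,a_1)\in\mathcal P\colon a_0\le X\}.
\]
Then $\#\mathcal P(X)\sim (v-u)X^2/2$, and we ask how many of these pairs give recurrent sequences. Besides Theorem \ref{T:Boyd}, the following is known.
\begin{itemize}
\item If a recurrent Pisot sequence has ratio $\theta>1$, then $\theta$ is a Pisot or a Salem number (Flor \cite{Fl}).
\item There are many infinite families of recurrent Pisot sequences (Cantor \cite{Ca}; Ekhad, Sloane \& Zeilberger \cite{ESZ}).
\item Numerical evidence can mislead. For instance, $E(30,989)$ obeys a recurrence of order four up to the term $a_{15888}$ and then leaves it \cite{ESZ}.
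\end{itemize}
As far as we know, no bound $o(X^2)$ has been obtained, and no non-recurrent Pisot sequence with ratio below $\tau$ was known.

There are three difficulties.
\begin{enumerate}
\item Flor's theorem would give the bound $o(X^2)$ if the closure of the set of Salem numbers were a null set. But it is not even known that Salem numbers are bounded away from $1$ (see \cite{Ng,Sm}). If they are not, then they are dense in $(1,\infty)$.
\item Boyd's method is to extend a recurrent sequence with Salem ratio to negative indices, where it must still satisfy an inequality similar to \eqref{E:def}. This inequality contains an unknown real parameter, whose influence grows exponentially with the number of steps. For a power saving, the number of steps must be of order $\log X$.
\item Because of this parameter, the extension is not determined by its first terms. It can branch whenever a rounding error is close to $\pm1/2$, and this might happen at every step.
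\end{enumerate}

We extend each sequence backwards until its terms have size $O(\sqrt X)$. At that point the extensions fall into $O(X^{3/2})$ classes, which we call cylinders. We then show that cylinders multiply slowly unless $\theta$ is very close to a rational or quadratic number of bounded height (Proposition \ref{P:good}), and that this exceptional situation occurs in few cylinders (Proposition \ref{P:bad}). This uses no information on the distribution of Salem numbers. Put
\[
G=[1.6,\,1.602]\cup(\tau,\infty).
\]

\begin{theorem}\label{T:main}
Let $1<u<v$ and $\varepsilon>0$.

$(i)$ The number of pairs in $\mathcal P(X)$ for which $E(a_0,a_1)$ is purely recurrent is $O(X^{3/2+\varepsilon})$.

$(ii)$ If $[u,v]\subset G$, then the number of pairs in $\mathcal P(X)$ for which $E(a_0,a_1)$ is recurrent is $O(X^{3/2+\varepsilon})$.

The implied constants depend only on $u$, $v$ and $\varepsilon$.
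\end{theorem}

No restriction is placed on the order or the coefficients of the recurrence.

\begin{corollary}\label{C:dens}
If $[u,v]\subset G$, then the proportion of pairs in $\mathcal P(X)$ for which $E(a_0,a_1)$ is not recurrent tends to $1$ as $X\to\infty$. The ratios of the non-recurrent Pisot sequences are dense in $G$. In particular, infinitely many of them are smaller than $\tau$.
\end{corollary}

A recurrent sequence is \emph{non-degenerate} if no quotient of two distinct roots of its characteristic polynomial is a root of unity. For such sequences we obtain the correct exponent, with a bound for each individual $a_0$.

\begin{theorem}\label{T:nondeg}
Let $1<u<v$. There is a constant $C$ such that, for every $a_0\ge3$, at most
\[
\exp\big(C(\log a_0)^{1/2}(\log\log a_0)^{3/2}\big)
\]
integers $a_1\in[ua_0,va_0]$ give a purely recurrent, non-degenerate sequence $E(a_0,a_1)$. If $[u,v]\subset G$, the word ``purely'' can be omitted.

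In the other direction, if $(u,v)$ contains a Pisot or a Salem number, then for large $X$ there are $\gg X$ pairs in $\mathcal P(X)$ giving purely recurrent, non-degenerate sequences.
\end{theorem}

\begin{remark}
Two questions remain open. We do not know whether the exponent $3/2$ in Theorem \ref{T:main} can be lowered to $1$. Nor do we know whether part $(ii)$ holds for every $u>1$; Remark \ref{R:limit} explains where our argument stops.
\end{remark}

Section 2 collects the basic properties of Pisot sequences, and Section 3 contains two counting lemmas for Pisot and Salem numbers. Cylinders are introduced in Section 4. The two parts of Theorem \ref{T:main} are proved in Sections 5 and 6, and Section 7 deals with Corollary \ref{C:dens} and Theorem \ref{T:nondeg}.

\section{Preliminaries}

The facts in this section go back to Pisot \cite{Pi}, Flor \cite{Fl} and Boyd \cite{B1}. We include proofs because we need uniform constants.

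\subsection{Notation}
Throughout, $1<u<v$ are fixed and $I=[(1+u)/2,\,v+1]$. The constants in $O(\cdot)$, $\ll$ and $\asymp$, and the meaning of ``large'', depend only on $u$, $v$ and any parameters shown as subscripts.

Let $\theta>1$ be an algebraic integer whose other conjugates lie in the closed unit disc. It is a \emph{Pisot number} if they all lie in the open disc, and a \emph{Salem number} otherwise. The conjugates of a Salem number $\theta$ are $\theta$, $\theta^{-1}$ and some non-real numbers of modulus one \cite{Sa}.

For a sequence $(x_n)$ and a real number $\theta>0$, put
\[
\Delta_\theta x_n=x_{n+2}-2\theta x_{n+1}+\theta^2x_n,\qquad \phi(\theta)=(\theta-\theta^{-1})^2.
\]
The operator $\Delta_\theta$ multiplies the sequence $(\omega^n)$ by $(\omega-\theta)^2$. If $x_n\ne0$, then
\begin{equation}\label{E:id}
x_{n+2}-\frac{x_{n+1}^2}{x_n}=\Delta_\theta x_n-\frac{(x_{n+1}-\theta x_n)^2}{x_n}.
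\end{equation}

\subsection{Pisot sequences}

\begin{lemma}\label{L:basic}
Let $(a_0,a_1)\in\mathcal P$ with $a_0$ large. Then all quotients $a_{n+1}/a_n$ lie in $I$ and converge to some $\theta\in I$. There is $\lambda>0$ such that for all $n\ge0$,
\[
a_{n+1}-\theta a_n\ll1,\qquad a_n=\lambda\theta^n+O(1),\qquad |\Delta_\theta a_n|\le\frac12+O\Big(\frac1{a_n}\Big).
\]
Moreover, $a_n$ is determined by $a_{n+1}$ and $a_{n+2}$.
\end{lemma}

\begin{proof}
Put $r_n=a_{n+1}/a_n$. By \eqref{E:def}, $|r_{n+1}-r_n|\le 1/(2a_{n+1})$. As long as the quotients stay in $I$, the terms grow geometrically, so the total variation of the quotients is $O(1/a_0)$. By induction they never leave $I$. Hence they converge, and $\theta-r_n\ll1/a_n$. This is the first estimate. It shows that $\lambda=\lim a_n\theta^{-n}$ exists and that
\[
\lambda\theta^n-a_n=\sum_{k\ge0}(a_{n+k+1}-\theta a_{n+k})\theta^{-k-1}\ll1.
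\]
The third estimate follows from \eqref{E:id}. Finally, $|a_n-a_{n+1}^2/a_{n+2}|\le a_n/(2a_{n+2})<1/2$.
\end{proof}

\subsection{Recurrent sequences}
Let $(a_n)$ be recurrent. The polynomials $x^d+f_{d-1}x^{d-1}+\dots+f_0$ for which \eqref{E:rec} holds for all large $n$ are all multiples of one of them, the \emph{characteristic polynomial} $F$. By Fatou's lemma on rational power series with integer coefficients (see \cite{Sa}), $F\in\mathbb Z[x]$. The \emph{delay} of the sequence is the least $N\ge0$ such that the relation given by $F$ holds for all $n\ge N$. A relation with $f_0\ne0$ can be run backwards, so the sequence is purely recurrent if and only if $N=0$.

\begin{lemma}\label{L:struct}
Let $(a_0,a_1)\in\mathcal P$ with $a_0$ large, and suppose that $E(a_0,a_1)$ is recurrent with delay $N$. Then $\theta$ is a Pisot or a Salem number. In the Salem case the following hold.

$(i)$ The roots of $F$ are simple. They are $\theta$, $\theta^{-1}$ and a set $Z$ of points on the unit circle, each of which is a conjugate of $\theta$ or a root of unity.

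$(ii)$ There is a sequence of integers
\[
b_n=\lambda\theta^n+\mu\theta^{-n}+\epsilon_n,\qquad \epsilon_n=\sum_{\zeta\in Z}\gamma_\zeta\zeta^n\qquad(n\in\mathbb Z),
\]
with $\mu$ real and $\mu,\gamma_\zeta\ne0$, such that $b_n=a_n$ for $n\ge N$. If $N\ge1$, then $b_{N-1}\ne a_{N-1}$.

$(iii)$ Put $g_n=\Delta_\theta\epsilon_n$. Then $|g_n|\le1/2$ and $\epsilon_n\ll1$ for all $n\in\mathbb Z$.

$(iv)$ If $N=0$, then $\mu\ll1$.
\end{lemma}

\begin{proof}
The rational function $\sum(a_n-\lambda\theta^n)z^n$ has bounded coefficients. So it has no poles in the open unit disc and only simple poles on the circle. Hence $\theta$ is a simple root of $F$, the other roots lie in the closed unit disc, and those on the circle are simple. In particular $\theta$ is a Pisot or a Salem number.

Let $\theta$ be a Salem number with minimal polynomial $P$. The monic integer polynomial $F/P$ has non-zero roots of modulus at most one. By Kronecker's theorem they are roots of unity. This proves $(i)$ and shows that $F(0)=\pm1$. So the two-sided solution $(b_n)$ of the recurrence which agrees with $(a_n)$ for $n\ge N$ consists of integers. The rest of $(ii)$ follows from the minimality of $F$ and $N$.

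We have
\begin{equation}\label{E:Db}
\Delta_\theta b_n=\phi(\theta)\mu\theta^{-n}+g_n .
\end{equation}
Thus $\limsup_{n\to+\infty}|g_n|\le1/2$ by Lemma \ref{L:basic}. By Dirichlet's theorem there are integers $T_k\to+\infty$ with $\zeta^{T_k}\to1$ for all $\zeta\in Z$. Hence $|g_n|=\lim_k|g_{n+T_k}|\le1/2$ for every $n\in\mathbb Z$. Expanding $(\theta-\zeta)^{-2}$ in powers of $\zeta$ gives
\[
\epsilon_n=\sum_{k\ge0}(k+1)\theta^{-k-2}g_{n+k}\ll1.
\]
Item $(iv)$ follows from \eqref{E:Db} with $n=0$.
\end{proof}

\section{Pisot and Salem numbers in a bounded interval}

Both lemmas of this section count integer sequences in which most terms are forced by the preceding ones. This device is familiar from the work of Erd\H os \cite{Er} and Kahane \cite{Ka}. The first lemma applies it to the rational function that Salem used to prove that the Pisot numbers form a closed set \cite{Sa}.

\begin{lemma}\label{L:Pisot}
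There is a constant $C$ such that, for $Y\ge3$, the Pisot numbers in $I$ can be covered by $O((\log Y)^C)$ intervals of length $1/Y$. Consequently, for each large $a_0$, only $O((\log a_0)^C)$ integers $a_1\in[ua_0,va_0]$ give a sequence whose ratio is a Pisot number.
\end{lemma}

\begin{proof}
Let $\theta\in I$ be a Pisot number with minimal polynomial $P$ of degree $d$. If $P(1/\theta)=0$, then $P=x^2-kx+1$ for an integer $k$, and $I$ contains finitely many such numbers. Otherwise,
\[
f(z)=\frac{P(z)}{z^dP(1/z)}=\sum_{n\ge0}w_nz^n
\]
has integer coefficients and modulus one on the unit circle. Its only pole in the closed unit disc is a simple pole at $1/\theta$. Put $w_{-1}=0$ and $e_n=w_{n+1}-\theta w_n$. Parseval's identity for $(1-\theta z)f(z)$ gives $\sum_{n\ge-1}e_n^2=1+\theta^2$. In particular $|e_n|\le v+2$.

The sequence $(w_n)$ is unbounded. Discard the terms before the first one of modulus at least $B=4(v+2)/(u-1)$, renumber, and change all signs if necessary. Then $B\le w_0\ll1$, and by induction $(3+u)/4\le w_{n+1}/w_n\ll1$. So the numbers
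\[
w_{n+2}-\frac{w_{n+1}^2}{w_n}=e_{n+1}-\frac{w_{n+1}}{w_n}e_n
\]
have a bounded sum of squares. Thus $w_{n+2}$ is the integer nearest to $w_{n+1}^2/w_n$ for all but $O(1)$ indices $n$, and at those indices it has $O(1)$ possible values. Hence, as $\theta$ varies, there are $O(n^C)$ possibilities for $(w_0,\dots,w_{n+1})$. Since $\theta-w_{n+1}/w_n\ll((3+u)/4)^{-n}$, a suitable $n\asymp\log Y$ gives the covering.

For the last assertion, take $Y=a_0$ and recall that $a_1-\theta a_0\ll1$.
\end{proof}

The second lemma is needed only for Theorem \ref{T:nondeg}. It uses the discriminant as in Bilu's equidistribution theorem \cite{Bi}, and Newton's identities as in Dubickas \& Konyagin \cite{DK}.

\begin{lemma}\label{L:Salem}
For $d\ge4$, the number of Salem numbers of degree $d$ in $I$ is at most $\exp(O(d^{1/2}(\log d)^{3/2}))$.
\end{lemma}

\begin{proof}
Let $\theta$ be such a number, let $\zeta,\zeta'$ run over its conjugates of modulus one, and put $\sigma_n=\sum\zeta^n\in\mathbb R$. The discriminant of $\theta$ is a non-zero integer, so $\sum_{\zeta\ne\zeta'}\log|\zeta-\zeta'|\ge-O(d)$. Let $r=1-1/d$. Since $|1-r\zeta\overline{\zeta'}|\ge\sqrt r\,|\zeta-\zeta'|$, we get
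\begin{equation}\label{E:energy}
\sum_{n=1}^d\frac{\sigma_n^2}{n}\ll\sum_{n\ge1}\frac{r^n\sigma_n^2}{n}=-\sum_{\zeta,\zeta'}\log|1-r\zeta\overline{\zeta'}|\le d\log d+O(d).
\end{equation}

The integers $p_n=\theta^n+\theta^{-n}+\sigma_n$, $1\le n\le d$, determine $\theta$, so it suffices to count them. Let $n_0=\lceil C\log d\rceil$ with $C$ large. For $n\ge n_0$ we have $p_n\ge d^2$, and \eqref{E:id} gives
\[
p_{n+2}-\frac{p_{n+1}^2}{p_n}\ll1+|\sigma_n|+|\sigma_{n+1}|+|\sigma_{n+2}|.
\]
So $p_{n+2}$ always has $O(d)$ possible values once the earlier terms are known. Moreover, there is a constant $\eta>0$ such that the left side has modulus less than $(n+2)/2$ whenever $|\sigma_k|\le\eta k$ for $k=n,n+1,n+2$. In that case $p_{n+2}$ is determined, because by Newton's identities the earlier terms determine it modulo $n+2$.

By \eqref{E:energy}, the indices $k\le d$ with $|\sigma_k|>\eta k$ have sum $O(d\log d)$. So there are $O(\sqrt{d\log d})$ of them. Each contributes a factor $d^{O(1)}$ for its position and for the terms it affects. Each of the first $n_0+1$ terms also has $d^{O(1)}$ possible values. The lemma follows.
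\end{proof}

\section{Cylinders of backward extensions}

In this section and the next, $X$ is large and $W=\sqrt X$. Let $J\subset I$ be an interval of length at most $1/\log X$ with left endpoint $\vartheta$. Put
\[
m=\Big\lfloor\frac{\log W}{\log\vartheta}\Big\rfloor,\qquad D_j=\vartheta^j.
\]
Then $m\ll\log X$ and $D_m\asymp W$. For $\theta\in J$ and $0\le j\le m$ we have $\theta^j\asymp D_j$, $1\le D_j\le W$ and $j+1\ll D_j$.

Consider the pairs in $\mathcal P(X)\setminus\mathcal P(X/2)$ for which $E(a_0,a_1)$ is purely recurrent and has a Salem ratio in $J$. To each of them attach the sequence $c=(c_j)$ with $c_j=b_{j-m}$, where $(b_n)$ is given by Lemma \ref{L:struct}. Let $\mathcal C$ be the set of these sequences. Since $(c_m,c_{m+1})=(a_0,a_1)$, the number of pairs is $\#\mathcal C$.

We shift the indices of $\epsilon$ and $g$ in the same way, and put $\Lambda=\lambda\theta^{-m}$ and $M=\mu\theta^m$. By Lemma \ref{L:struct},
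\begin{gather}
c_j=\Lambda\theta^j+M\theta^{-j}+\epsilon_j,\qquad \Lambda\asymp W,\quad M\ll W,\quad\epsilon_j\ll1,\label{E:c}\\
\Delta_\theta c_j=\phi(\theta)M\theta^{-j}+g_j,\qquad |g_j|\le1/2.\label{E:Dc}
\end{gather}
Also, for $0\le j\le m$,
\begin{equation}\label{E:e}
c_{j+1}-\theta c_j=(\theta^{-1}-\theta)M\theta^{-j}+O(1)\ll W/D_j.
\end{equation}
The data attached to a second sequence $c'\in\mathcal C$ will carry primes.

\begin{lemma}\label{L:comp}
Let $c,c'\in\mathcal C$ and $0\le n\le m$. If $|\theta-\theta'|\le B/(WD_n)$, then
\[
\Delta_\theta(c-c')_n=\phi(\theta)\theta^{-n}(M-M')+g_n-g_n'+O_B(1/D_n).
\]
\end{lemma}

\begin{proof}
By \eqref{E:c} and \eqref{E:e},
\[
\Delta_\theta c'_n-\Delta_{\theta'}c'_n=-2(\theta-\theta')(c'_{n+1}-\theta'c'_n)+(\theta-\theta')^2c'_n\ll_B\frac1{D_n^2}+\frac1{WD_n}.
\]
By the mean value theorem,
\[
M'\big(\phi(\theta)\theta^{-n}-\phi(\theta')(\theta')^{-n}\big)\ll\frac{W(n+1)}{D_n}|\theta-\theta'|\ll_B\frac1{D_n}.
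\]
Now subtract the identities \eqref{E:Dc} for $c$ and $c'$.
\end{proof}

For $0\le j\le m$, partition $\mathcal C$ according to the value of
\[
\big(\lfloor W\theta\rfloor,\ \lfloor M\rfloor,\ c_j,\ c_{j+1}\big).
\]
We call the classes the \emph{cylinders of order $j$}. A cylinder of order $m$ consists of a single sequence.

\begin{lemma}\label{L:cyl}
$(i)$ There are $O(W^3)$ cylinders of order $0$.

$(ii)$ If $c$ and $c'$ lie in the same cylinder of order $j$, then $\theta-\theta'\ll1/(WD_j)$.
\end{lemma}

\begin{proof}
Each of $\lfloor W\theta\rfloor$, $\lfloor M\rfloor$ and $c_0$ has $O(W)$ possible values. Once they are fixed, \eqref{E:e} leaves $O(1)$ values for $c_1$. This proves $(i)$.

In $(ii)$ we have $|\theta-\theta'|\le1/W$ and $|M-M'|\le1$. So \eqref{E:e} gives
\[
(\theta-\theta')c_j\ll1+|M-M'|+\frac{W(j+1)}{D_j}|\theta-\theta'|\ll1.
\]
If $D_j$ is large, then $c_j\gg WD_j$ by \eqref{E:c}, and the claim follows. If $D_j$ is bounded, it follows from $|\theta-\theta'|\le1/W$.
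\end{proof}

By Lemmas \ref{L:comp} and \ref{L:cyl}, there is a constant $C_0$ such that any two members of a cylinder of order $j$ satisfy
\begin{equation}\label{E:step}
\big|c_{j+2}-c'_{j+2}-(g_j-g_j')\big|\le C_0/D_j.
\end{equation}
Call the index $j$ \emph{critical} for $c$ if $|g_j|\ge1/2-C_0/D_j$. Since $|g_j|,|g_j'|\le1/2$, the next lemma is immediate from \eqref{E:step}.

\begin{lemma}\label{L:branch}
Let $0\le j<m$.

$(i)$ A cylinder of order $j$ meets $O(1)$ cylinders of order $j+1$, and at most two if $D_j>C_0$.

$(ii)$ If two members of a cylinder of order $j$ lie in different cylinders of order $j+1$, then $j$ is critical for both.
\end{lemma}

Two sequences that have recently separated can be critical at the same index only if $\theta$ nearly satisfies an equation of degree at most two.

\begin{lemma}\label{L:res}
For each integer $s\ge2$ there is a constant $H=H(s)$ with the following property. Let $0\le j\le n<j+s\le m$. Suppose that $c,c'$ lie in the same cylinder of order $j$ and in different cylinders of order $n$, and that $n$ is critical for both. Then there is a non-zero $R\in\mathbb Z[x]$ such that
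\begin{equation}\label{E:res}
\deg R\le2,\quad \text{the coefficients of $R$ lie in $[-H,H]$},\quad |R(\theta)|\le H/D_j.
\end{equation}
\end{lemma}

\begin{proof}
Put $y=c-c'$. By Lemmas \ref{L:comp} and \ref{L:cyl},
\[
\Delta_\theta y_k=g_k-g_k'+O_s(1/D_j)\quad\text{for } j\le k\le n.
\]
As $y_j=y_{j+1}=0$, induction gives $y_n,y_{n+1},y_{n+2}\ll_s1$. Since $n$ is critical for both sequences, $g_n-g'_n=e+O(1/D_j)$ with $e\in\{-1,0,1\}$. Take
\[
R(x)=y_nx^2-2y_{n+1}x+y_{n+2}-e.
\]
It is non-zero because $(y_n,y_{n+1})\ne(0,0)$.
\end{proof}

\section{First part of Theorem \ref{T:main}}

Fix an integer $s\ge2$. We will pass from the $O(W^3)$ cylinders of order $0$ to those of order $m$ in blocks of $s$ steps. Within a block, the number of cylinders can grow quickly only if individual sequences branch repeatedly and different cylinders branch simultaneously. This suggests the following definitions.

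Let $0\le j\le m-s$ and $c\in\mathcal C$.
\begin{itemize}
\item The index $j$ is \emph{resonant} for $c$ if some non-zero $R\in\mathbb Z[x]$ satisfies \eqref{E:res}.
\item It is \emph{bad} for $c$ if it is resonant and $[j,j+s)$ contains at least two critical indices for $c$. Otherwise it is \emph{good}.
\end{itemize}
We show that a good block multiplies the number of cylinders by at most $3s+2$, and that only $O_s(W^3)$ cylinders can begin a bad block at a given index. We then count each sequence starting from its last bad block.

\subsection{Good blocks}

\begin{proposition}\label{P:good}
Let $0\le j\le m-s$ and $D_j>C_0$. The members of a given cylinder of order $j$ for which $j$ is good lie in at most $3s+2$ cylinders of order $j+s$.
\end{proposition}

\begin{proof}
By Lemma \ref{L:branch}, the members with no critical index in $[j,j+s)$ lie in a single cylinder of order $j+s$. Next consider the members whose only critical index in $[j,j+s)$ is a given $n$. They stay together up to order $n$, fall into at most two cylinders of order $n+1$, and do not separate again up to order $j+s$. So the members with at most one critical index account for at most $2s+1$ cylinders.

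It remains to treat the set $\mathcal N$ of members for which $j$ is not resonant. Let $t_n$ be the number of cylinders of order $n$ that meet $\mathcal N$. Say that such a cylinder \emph{splits} if its intersection with $\mathcal N$ meets two cylinders of order $n+1$. A cylinder that splits contains an element of $\mathcal N$ for which $n$ is critical. So by Lemma \ref{L:res}, at most one cylinder splits for each $n\in[j,j+s)$. Hence $t_{n+1}\le t_n+1$, and $t_{j+s}\le s+1$.
\end{proof}

\subsection{Bad blocks}

\begin{proposition}\label{P:bad}
Let $0\le j\le m-s$. The sequences in $\mathcal C$ for which $j$ is bad lie in $O_s(W^3)$ cylinders of order $j$.
\end{proposition}

\begin{proof}
In this proof all constants may depend on $s$. Write $D=D_j$. If $D$ is bounded, then so is $j$, and the claim follows from Lemma \ref{L:cyl}$(i)$ and Lemma \ref{L:branch}$(i)$. So assume that $D$ is large.

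There are $O(1)$ choices for the polynomial $R$ in \eqref{E:res} and for two critical indices $n<n+i$ in $[j,j+s)$. We fix them and consider only the corresponding sequences. Put
\[
L=\Lambda\theta^n\ll WD,\qquad K=M\theta^{-n}\ll W/D,
\]
and call $(\lfloor WD\theta\rfloor,\lfloor L\rfloor,\lfloor K\rfloor)$ the \emph{state} of $c$.

\textbf{Step 1.} We show that the sequences with a given state lie in $O(1)$ cylinders of order $j$.

The state leaves at most two values for $\lfloor W\theta\rfloor$. For $j\le k\le n+2$ it leaves $O(1)$ values for
\[
c_k=L\theta^{k-n}+K\theta^{n-k}+O(1).
\]
Fix these values and the sign of $g_n$. If $c$ and $c'$ share all these data, then $\Delta_\theta(c-c')_n=0$. Also $|g_n-g_n'|\le C_0/D$, because $n$ is critical for both. Lemma \ref{L:comp} now gives $\theta^{-n}(M-M')\ll1/D$, that is, $M-M'\ll1$. So $\lfloor M\rfloor$ also has $O(1)$ values.

It is therefore enough to show that $O(W^3)$ states occur.

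\textbf{Step 2.} We count the states for which $\theta$ is within $O(1/D)$ of a root of $R$.

Here $\lfloor WD\theta\rfloor$ has $O(W)$ values. So the number of states is
\[
\ll W\cdot WD\cdot \frac WD=W^3.
\]
If $R$ has no repeated root, then by \eqref{E:res} this covers all sequences. Otherwise $R$ has a rational double root $\xi=p/q$ with $q\ll1$, and \eqref{E:res} gives $\theta-\xi\ll D^{-1/2}$. It remains to consider the ranges
\begin{equation}\label{E:rho}
\rho\le|\theta-\xi|<2\rho,\qquad\text{where } \rho=2^t/D\ll D^{-1/2},\quad t=0,1,2,\dots
\end{equation}

\textbf{Step 3.} We show that $O(\rho^2DW^3)$ states occur in the range \eqref{E:rho}.

There are $O(\rho WD)$ values of $\lfloor WD\theta\rfloor$. Fix one, and let $\theta_0$ be the ratio of one of the sequences in this range that have this value. By \eqref{E:c}, for $l\in\{0,i\}$,
\[
\Delta_\xi c_{n+l}=(\theta-\xi)^2\theta^lL+(\theta^{-1}-\xi)^2\theta^{-l}K+g_{n+l}+O(\rho).
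\]
The left side lies in $q^{-2}\mathbb Z$. Since $n+l$ is critical and $\rho\ge1/D$, we have $g_{n+l}=\pm1/2+O(\rho)$. Since $|\theta-\theta_0|\le1/(WD)$, replacing $\theta$ by $\theta_0$ in the coefficients of $L$ and $K$ changes the right side by
\[
\ll\frac{\rho L+|K|}{WD}\ll\rho.
\]
Put $U=(\theta_0-\xi)^2L$ and $V=(\theta_0^{-1}-\xi)^2K$. We conclude that
\begin{equation}\label{E:h}
U\,(1,\theta_0^{\,i})+V\,(1,\theta_0^{-i})=h+O(\rho)\quad\text{for some } h\in\frac1{2q^2}\mathbb Z^2.
\end{equation}

Now $U\ll\rho^2WD$ and $V\ll W/D$, where $\rho^2WD\ge W/D\ge1$. So $h$ lies within distance $O(1)$ of a fixed parallelogram with sides $O(\rho^2WD)$ and $O(W/D)$. Hence it has $O(\rho^2W^2)$ possible values.

Fix $h$. Since $\theta_0^{\,i}-\theta_0^{-i}\gg1$, equation \eqref{E:h} confines $U$ and $V$ to intervals of length $O(\rho)$. We have $|\theta_0-\xi|\ge\rho$, and $|\theta_0^{-1}-\xi|\ge\theta_0-\theta_0^{-1}-2\rho\gg1$ because $D$ is large. So $\lfloor L\rfloor$ has $O(1/\rho)$ values and $\lfloor K\rfloor$ has $O(1)$ values. The number of states is therefore
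\[
\ll\rho WD\cdot\rho^2W^2\cdot\rho^{-1}=\rho^2DW^3.
\]
The sum of these bounds over the values of $\rho$ in \eqref{E:rho} is $O(W^3)$.
\end{proof}

\subsection{Completion of the count}

\begin{proof}[Proof of Theorem \ref{T:main}$(i)$]
We first bound $\#\mathcal C$. Consider the multiples of $s$ in $[0,m-s]$. For $c\in\mathcal C$, let $j^*$ be the largest of them that is bad for $c$, or $j^*=0$ if there is none. By Proposition \ref{P:bad} and Lemma \ref{L:cyl}$(i)$, the sequences with a given $j^*$ lie in $O_s(W^3)$ cylinders of order $j^*$.

Follow these sequences from order $j^*$ to order $m$ in blocks of $s$ steps. By Lemma \ref{L:branch}$(i)$, any block multiplies the number of cylinders they meet by $O_s(1)$. We use this bound for the first block, for a final incomplete block, and for the $O(1)$ blocks that start at an index $j$ with $D_j\le C_0$. Proposition \ref{P:good} applies to all other blocks. Since cylinders of order $m$ are singletons,
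\[
\#\mathcal C\ll_s(m+1)\,W^3\,(3s+2)^{m/s}.
\]
As $m\ll\log X$, we can choose $s=s(u,v,\varepsilon)$ so that $\#\mathcal C\ll_\varepsilon X^{3/2+\varepsilon/2}$.

Cover $I$ by $O(\log X)$ intervals $J$, and then sum over the dyadic ranges of $a_0$. This shows that $O_\varepsilon(X^{3/2+\varepsilon})$ pairs in $\mathcal P(X)$ give a purely recurrent sequence with a Salem ratio. By Lemma \ref{L:struct}, all but finitely many of the remaining recurrent sequences have a Pisot ratio. By Lemma \ref{L:Pisot} there are $O(X(\log X)^C)$ of these.
\end{proof}

\section{Second part of Theorem \ref{T:main}}

Lemma \ref{L:Pisot} does not involve the delay. So it is enough to bound the delay when the ratio is a Salem number. Above $\tau$ the argument is Boyd's \cite{B1}. To get below $\tau$, we follow the difference $b_n-a_n$ for five more steps.

\begin{lemma}\label{L:delay}
Let $[u,v]\subset G$. There is an integer $N_0$ such that every recurrent sequence $E(a_0,a_1)$ with $(a_0,a_1)\in\mathcal P$, $a_0\ge N_0$ and a Salem ratio has delay at most $N_0$.
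\end{lemma}

\begin{proof}
Otherwise there are such sequences along which both $a_0$ and the delay $N$ tend to infinity. For each of them put
\[
k_t=b_{N-1-t}-a_{N-1-t}\quad(t\le N-1),\qquad\gamma=\phi(\theta)\mu\theta^{1-N}.
\]
Then $k_t=0$ for $t<0$, and $k_0\ne0$. By \eqref{E:Db} and Lemmas \ref{L:basic} and \ref{L:struct},
\[
|\theta^2k_t-2\theta k_{t-1}+k_{t-2}-\gamma\theta^t|\le1+O(1/a_0)\quad\text{for } t\le N-1.
\]
The case $t=-1$ shows that $\gamma$ is bounded. By induction, $k_t$ is bounded for each fixed $t$. Passing to a subsequence and taking limits, we obtain $\theta\in[u,v]$, $\gamma\in\mathbb R$ and integers $k_t$, with $k_t=0$ for $t<0$ and $k_0\neq0$, such that
\begin{equation}\label{E:k}
|\theta^2k_t-2\theta k_{t-1}+k_{t-2}-\gamma\theta^t|\le1\quad\text{for all } t\in\mathbb Z.
\end{equation}
After changing all signs if necessary, $k_0\ge1$. The cases $t=-1$ and $t=0$ give
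\[
\theta^2k_0-1\le\gamma\le\theta.
\]
This is impossible if $\theta>\tau$.

So $1.6\le\theta\le1.602$. Then $k_0=1$ and $1.56\le\gamma\le1.602$. By \eqref{E:k},
\[
|k_t-x_t|\le\theta^{-2}<0.391,\qquad\text{where } x_t=\Big(\frac{2k_{t-1}}{\theta}-\frac{k_{t-2}}{\theta^2}\Big)+\gamma\theta^{t-2}.
\]
We determine $k_1,k_2,\dots$ in turn. At each step the bracket is decreasing in $\theta$, and the last term is monotone in $\gamma$ and in $\theta$. Evaluating them at the endpoints gives the following table.
\[
\begin{array}{c|c|c}
t&\text{interval containing } x_t&k_t\\ \hline
1&[2.22,\ 2.26]&2\\
2&[3.66,\ 3.72]&4\\
3&[6.71,\ 6.79]&7\\
4&[11.17,\ 11.30]&11\\
5&[17.395,\ 17.603]&\text{none}
\end{array}
\]
No integer is within $0.391$ of $x_5$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}$(ii)$]
By Lemmas \ref{L:struct} and \ref{L:Pisot}, we need only count the recurrent sequences with $a_0$ large and a Salem ratio. For these, $E(a_{N_0},a_{N_0+1})$ is purely recurrent by Lemma \ref{L:delay}. By Lemma \ref{L:basic}, we have $a_{N_0}\ll X$ and $a_{N_0+1}/a_{N_0}\in I$, and the pair $(a_{N_0},a_{N_0+1})$ determines $(a_0,a_1)$. Now apply part $(i)$ with $I$ in place of $[u,v]$.
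\end{proof}

\begin{remark}\label{R:limit}
The same proof works for every interval $[u,v]$ on which \eqref{E:k} has no solution of the stated kind. For $1<\theta\le\sqrt2$ a solution always exists: take $\gamma=\theta$ and $k_0=1$, and note that every closed interval of length $2$ contains an integer multiple of $\theta^2$. So this argument cannot bound the delay in that range.
\end{remark}

\section{Proofs of Corollary \ref{C:dens} and Theorem \ref{T:nondeg}}

\subsection{Density of non-recurrent sequences}

\begin{proof}[Proof of Corollary \ref{C:dens}]
The first assertion follows from Theorem \ref{T:main}$(ii)$, since $\#\mathcal P(X)\asymp X^2$. Thus for every $[u,v]\subset G$ there are non-recurrent sequences with $u\le a_1/a_0\le v$ and $a_0$ arbitrarily large. Their ratios satisfy $\theta=a_1/a_0+O(1/a_0)$. This gives the remaining assertions, as $1.602<\tau$.
\end{proof}

\subsection{Non-degenerate recurrences}
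In the non-degenerate case, the bound $|g_n|\le1/2$ controls the sum of the moduli of the coefficients of $g$. A Hankel determinant, used in the manner of Pisot \cite{Pi}, then bounds the order of the recurrence.

\begin{proposition}\label{P:order}
Let $(a_0,a_1)\in\mathcal P$ with $a_0$ large. If $E(a_0,a_1)$ is purely recurrent and non-degenerate, and its ratio is a Salem number, then $\deg F\le\log_2a_0+O(1)$.
\end{proposition}

\begin{proof}
In the notation of Lemma \ref{L:struct}, put $r_\zeta=\gamma_\zeta(\zeta-\theta)^2$. Then $g_n=\sum_{\zeta\in Z}r_\zeta\zeta^n$ and $r_{\bar\zeta}=\overline{r_\zeta}$. We claim that
\begin{equation}\label{E:l1}
\sum_{\zeta\in Z}|r_\zeta|\le\frac12.
\end{equation}
By non-degeneracy, $Z$ contains at most one root of unity, which must be $\pm1$. Let $r\in\mathbb R$ be its coefficient in $g$, with $r=0$ if there is none. Let $\zeta_1,\dots,\zeta_k$ be the conjugates of $\theta$ in the open upper half-plane. As Salem observed \cite{Sa}, they are multiplicatively independent: an automorphism sending $\zeta_l$ to $\theta$ sends the others to the unit circle, so the exponent of $\zeta_l$ in any relation is zero. By Kronecker's approximation theorem, the points $(\zeta_1^{2n},\dots,\zeta_k^{2n})$ are dense in the $k$-dimensional torus. Since
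\[
g_{2n}=r+2\sum_{l=1}^k\operatorname{Re}\big(r_{\zeta_l}\zeta_l^{2n}\big),
\]
we get $\sup_n|g_{2n}|=\sum|r_\zeta|$, and \eqref{E:l1} follows.

Let $t=\#Z=\deg F-2$, and let $\mathcal V$ be the Vandermonde determinant of the $t+1$ points of $Z\cup\{\theta^{-1}\}$. By Hadamard's inequality, $|\mathcal V|^2\le(t+1)^t/(1-\theta^{-2})$. The integer $\det(b_{i+j})_{0\le i,j\le t+1}$ equals $\lambda\mu\prod\gamma_\zeta$ times the squared Vandermonde determinant of all roots of $F$, so it is non-zero. Separating the factors that involve the root $\theta$, we obtain
\[
1\le|\lambda\mu|\,\phi(\theta)\,|\mathcal V|^2\prod_{\zeta\in Z}|r_\zeta|.
\]
Here $\lambda\ll a_0$ and $\mu\ll1$. By \eqref{E:l1} and the inequality of arithmetic and geometric means, $\prod|r_\zeta|\le(2t)^{-t}$. Hence $1\ll a_0(t+1)^t(2t)^{-t}\ll a_02^{-t}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:nondeg}]
For the upper bound we may assume that $a_0$ is large. Pisot ratios are covered by Lemma \ref{L:Pisot}. If the ratio $\theta$ is a Salem number and the sequence is purely recurrent, then $\theta$ has degree $O(\log a_0)$ by Proposition \ref{P:order}. If $[u,v]\subset G$, the same holds without purity: use Lemma \ref{L:delay}, and apply Proposition \ref{P:order} to $E(a_{N_0},a_{N_0+1})$ with $I$ in place of $[u,v]$. By Lemma \ref{L:Salem}, the number of possible $\theta$ is at most
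\[
\exp\big(O((\log a_0)^{1/2}(\log\log a_0)^{3/2})\big).
\]
Each of them accounts for $O(1)$ values of $a_1$, since $a_1-\theta a_0\ll1$.

For the lower bound we use the classical construction by traces \cite{Pi,Sa}. Fix a Pisot or Salem number $\theta\in(u,v)$ of degree $d$. Consider the $\lambda\in\mathbb Z[\theta]$ whose images under the other $d-1$ embeddings of $\mathbb Q(\theta)$ have modulus at most $1/(4d(1+\theta)^2)$. Together with $|\lambda|\le X/2$, these conditions define a symmetric convex body of volume $\gg_\theta X$ in Minkowski space. By van der Corput's form of Minkowski's theorem, there are $\gg_\theta X$ such $\lambda$ in $(0,X/2]$ when $X$ is large. Only finitely many of them lie below any fixed bound.

Put $a_n=\operatorname{Tr}(\lambda\theta^n)\in\mathbb Z$, so that $|a_n-\lambda\theta^n|\le1/(4(1+\theta)^2)$. If $\lambda$ is large, then $(a_0,a_1)\in\mathcal P(X)$, and \eqref{E:id} gives
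\[
\Big|a_{n+2}-\frac{a_{n+1}^2}{a_n}\Big|\le\frac14+\frac1{16a_n}<\frac12 .
\]
So $(a_n)$ is the sequence $E(a_0,a_1)$, and different $\lambda$ give different pairs. The sequence is purely recurrent, and its characteristic polynomial is the minimal polynomial of $\theta$. It is non-degenerate, since otherwise an automorphism would produce a second conjugate of modulus $\theta$.
\end{proof}

\end{document}
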